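\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pd}{\partial}
\newcommand{\che}{^{\vee}}
\newcommand{\lin}{\operatorname{lin}}

\title{An obstruction to vertex algebras for complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset GL(V)$ be a complex reflection group. Bonetti, Meneghelli and Rastelli conjectured that the $\beta\gamma bc$-system of rank $\dim V$ contains a simple $N=2$ vertex superalgebra quantizing $(V\oplus V^*)/G$. We show that (1) any such algebra is killed by the screening operators attached to the linear coordinates of $V$, (2) its existence forces a trigonometric identity among the mirrors of each parabolic subgroup of rank two, and (3) the conjecture is false for $G(m,k,n)$ with $1<k<m$, $n\geq 2$, and for sixteen exceptional groups.
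\end{abstract}

\maketitle

\section{Introduction}

Let $V=\C^r$, let $G\subset GL(V)$ be a finite complex reflection group with $V^G=0$, and let $d_1,\dots,d_r$ be its degrees. Let $F_G$ be the $\beta\gamma bc$-system with even generators $x_i,y_i$ and odd generators $\theta_i,\iota_i$ $(1\le i\le r)$, whose nontrivial OPE's are
\[
y_i(t)x_j(t')\sim\frac{\delta_{ij}}{t-t'},\qquad
\iota_i(t)\theta_j(t')\sim\frac{\delta_{ij}}{t-t'}.
\]
It carries three gradings $(w_+,w_-;f)$, for which $\pd$ has degree $(1,1;0)$ and
\[
x_i:(d_i,0;0),\quad \theta_i:(d_i,1;1),\quad
y_i:(1-d_i,1;0),\quad \iota_i:(1-d_i,0;-1).
\]
The vectors
\[
Q=\sum_i y_i\theta_i,\qquad
K=\sum_i\big(d_i\,x_i\,\pd\iota_i+(d_i-1)(\pd x_i)\iota_i\big)
\]
generate an $N=2$ superconformal algebra of central charge $-3\sum_i(2d_i-1)$. Let $\PP:F_G\to\C[x_i,y_i]$ be the map that sets all derivatives and all odd generators to zero. It takes vertex subalgebras to Poisson subalgebras.

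By a {\em BMR algebra} for $G$ we mean a vertex subalgebra $W\subset F_G$ that contains $Q$ and $K$, is homogeneous for the three gradings, and satisfies the following conditions.
\begin{itemize}
\item[(W1)] $W$ is simple.
\item[(W2)] The subspace of $W$ with $w_-=0$ is $\C[x_1,\dots,x_r]$.
\item[(W3)] $\PP(W)\cong\C[V\oplus V^*]^G$ as bigraded Poisson algebras.
\end{itemize}
Bonetti, Meneghelli and Rastelli \cite[\S1.1]{BMR} conjectured that every complex reflection group has such an algebra. In their notation $w_\pm=h\pm m$, and the conditions above are part of their properties (i), (ii), (v) and (vi). We read these properties as respecting the gradings, including the fermion number $f$. Their further requirements, such as finite strong generation, will not be needed.

For $G=\Z_2$ the algebra is the simple small $N=4$ algebra of central charge $-9$, in the realization of Adamovi\'c \cite{Ada}. Explicit generators are given in \cite{BMR} for the cyclic and dihedral groups, the Coxeter groups of rank three, and $G(3,1,2)$. For the symmetric groups, Arakawa, Kuwabara and M\"oller \cite{AKM} constructed a vertex algebra with the predicted free field realization and associated variety. Related constructions for quiver and hypertoric varieties appear in \cite{CSYZ,AFM}, and strong generators of the corresponding gauge theory algebra in type $A$ were found in \cite{He}. To our knowledge no counterexample has been given.

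Our starting point is the method by which Arakawa \cite{Ara} proved the simplicity of the restricted $W$-algebras at the critical level. One passes to free fields on a dense open set, compares associated graded algebras inside the functions on a jet scheme, and uses the cocyclicity of the free field module. We apply it to the complement $V^\circ\subset V$ of the mirrors.

A choice of basic invariants identifies $F_G$ with the chiral de Rham algebra \cite{MSV} of $V/G$, and embeds it in that of $V^\circ$. For linear coordinates $z_1,\dots,z_r$ on $V$, let $S_a$ be the residue of the odd field $dz_a$. Set
\[
\W_G=\{u\in F_G;\ S_1u=\dots=S_ru=0\}.
\]

\begin{Th}\label{Th:screening}
Every BMR algebra for $G$ is contained in $\W_G$, for a suitable choice of basic invariants.
\end{Th}

Descriptions of these algebras by screening operators go back to \cite{Ada,BMR}. Theorem \ref{Th:screening} shows that the screening conditions are forced.

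For a mirror $H$, let $c_H$ be the number of reflections that fix $H$ pointwise. The angle $\vartheta$ between two mirrors with unit normal vectors $\nu,\nu'$ is defined by $\cos\vartheta=|(\nu,\nu')|$, using an invariant Hermitian form.

\begin{Th}\label{Th:identity}
Suppose that $G$ has a BMR algebra. Let $G'$ be a parabolic subgroup of rank two, and let $N$ be the number of its reflections. Then for each mirror $H$ of $G'$ the number
\[
\Phi_H=\sum_{H'\ne H}c_{H'}\Big((c_H+c_{H'}-2)\cot^4\vartheta
+(2c_H+2c_{H'}-1)\cot^2\vartheta-2(N-c_{H'})\cos^2\vartheta\Big)
\]
is zero. Here $H'$ runs over the mirrors of $G'$, and $\vartheta$ is the angle between $H$ and $H'$.
\end{Th}

This identity fails for most of the exceptional groups of rank two. We use the Shephard--Todd numbering.

\begin{Th}\label{Th:main}
There is no BMR algebra for $G(m,k,n)$ with $1<k<m$ and $n\ge2$, nor for the sixteen groups
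\[
G_5,\ G_7,\ G_9,\ G_{10},\ G_{11},\ G_{12},\ G_{13},\ G_{15},\ G_{16},\dots,G_{22},\ G_{31}.
\]
In particular, the conjecture of Bonetti, Meneghelli and Rastelli is false.
\end{Th}

The smallest of these groups is $G(4,2,2)$, of order $16$. The list includes the crystallographic groups $G(4,2,n)$, $G(6,2,n)$, $G(6,3,n)$, $G_5$, $G_{12}$ and $G_{31}$. The algebras of crystallographic groups were proposed in \cite{BMR} as candidates for four-dimensional $N=3$ theories.

The numbers $\Phi_H$ vanish for the dihedral groups and for $G(m,1,2)$, in agreement with the examples of \cite{BMR}. They also vanish for $G_4$, $G_6$, $G_8$ and $G_{14}$, and we do not know whether these four groups have BMR algebras. Our results do not exclude a vertex algebra with associated variety $(V\oplus V^*)/G$ that lacks the conjectured free field realization.

\section{Free fields on the complement of the mirrors}

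For an affine open set $U\subset V$, let $F(U)$ be the free supercommutative $\C[U]$-algebra on even variables $z_{a,n}$ $(n\ge1)$, $p_{a,n}$ $(n\ge0)$ and odd variables $\psi_{a,n},\chi_{a,n}$ $(n\ge0)$, where $1\le a\le r$. We put $z_{a,0}=z_a$, and we often omit an index $n=0$. This is a vertex superalgebra with the fields
\begin{align*}
z_a(t)&=\sum_{n\ge0}\big(z_{a,n}t^n-t^{-n-1}\pd_{p_{a,n}}\big),&
p_a(t)&=\sum_{n\ge0}\big(p_{a,n}t^n+t^{-n-1}\pd_{z_{a,n}}\big),\\
\psi_a(t)&=\sum_{n\ge0}\big(\psi_{a,n}t^n+t^{-n-1}\pd_{\chi_{a,n}}\big),&
\chi_a(t)&=\sum_{n\ge0}\big(\chi_{a,n}t^n+t^{-n-1}\pd_{\psi_{a,n}}\big).
\end{align*}
The field of a monomial is the Wick ordered product, and a function of $z(t)$ is defined by Taylor expansion at $(z_{a,0})$. Products written by juxtaposition in $F(U)$ are supercommutative products. The degrees $(w_+,w_-;f)$ on $F(V^\circ)$ are
\[
z_a:(1,0;0),\quad p_a:(0,1;0),\quad\psi_a:(1,1;1),\quad\chi_a:(0,0;-1).
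\]
In particular $w_-\ge0$ on $F(V^\circ)$. The operator
\[
d=\sum_{a,n}\big(\psi_{a,n}\pd_{z_{a,n}}+p_{a,n}\pd_{\chi_{a,n}}\big)
\]
is an odd derivation of all the products $u_{(n)}u'$, and $d^2=0$.

Given basic invariants $x_i(z)$, we embed $F_G$ in $F(V^\circ)^G$ by
\[
x_i\mapsto x_i(z),\qquad \iota_i\mapsto\sum_a\frac{\pd z_a}{\pd x_i}\chi_a,\qquad
\theta_i\mapsto dx_i,\qquad y_i\mapsto d\iota_i .
\]
This is the change of coordinates of \cite{MSV}. The OPE's among $x,\theta,\iota$, and those of $y$ with $x,\iota$, are immediate, and the others follow by applying $d$. Under this embedding $Q_{(0)}=d$ and $K=\sum_az_a\chi_{a,1}$, so that
\begin{equation}\label{eq:K0}
-K_{(0)}=\sum_{a,n}(n+1)\big(\chi_{a,n+1}\pd_{p_{a,n}}+z_{a,n+1}\pd_{\psi_{a,n}}\big).
\end{equation}
The map $\PP$, followed by pullback to $T^*V^\circ$, sets all variables other than $z_a,p_a$ to zero.

We have $S_a=\psi_{a(0)}=\pd_{\chi_{a,0}}$. The joint kernel $A(U)\subset F(U)$ of the $S_a$ consists of the vectors that do not involve the $\chi_{a,0}$. Thus $\W_G=F_G\cap A(V^\circ)$ is a homogeneous subalgebra. It contains $K$ and is stable under $d$.

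From the $N=2$ algebra we use the current $h=Q_{(1)}K$ and the conformal vector $L=-dK+\frac12\pd h$. They satisfy
\begin{equation}\label{eq:N=2}
\begin{gathered}
L_0=\tfrac12(w_++w_-),\qquad h_{(0)}=w_+-w_-,\\
[d,K_{(1)}]=-w_+,\qquad [Q_{(1)},K_{(1)}]=-L_1 .
\end{gathered}
\end{equation}

The next statement plays the role of the cocyclicity of the restricted Wakimoto module in \cite{Ara}. For a vector field $v=\sum v_a\pd/\pd z_a$ on $V^\circ$, put $\tau_v=\sum v_a\chi_{a,1}$. Let $\xi_v$ denote any vector of the form $\sum(v_ap_a+g_az_{a,1})$ with $g_a\in\C[V^\circ]$.

\begin{Pro}\label{Pro:cocyclic}
Let $v$ run over $r$ vector fields that are linearly independent over $\C(V)$. Suppose that $u\in F(V^\circ)$ is killed by all modes of $x_i,\theta_i,\xi_v,\tau_v$ that lower $w_-$. Then $w_-u=0$.
\end{Pro}

\begin{proof}
These modes are $x_{i(n)}$ for $n\ge0$, and $\theta_{i(n)},\xi_{v(n)},\tau_{v(n)}$ for $n\geq1$.

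Suppose that $u$ involves the variables $p$. Let $u'$ be its component of highest degree in these variables, and let $n$ be maximal such that $u'$ involves some $p_{a,n}$. The component of $x_{i(n)}u$ of degree one less is $-\sum_a(\pd x_i/\pd z_a)\pd_{p_{a,n}}u'$. Since the Jacobian matrix is invertible, this cannot vanish for all $i$. Hence $u$ is free of $p$, and $z_a(t)$ acts on it as multiplication by a power series.

Now apply the same argument to $\chi$, $\psi$ and $z$ in turn. If $n$ is the largest index that occurs for the variable in question, then, respectively,
\begin{gather*}
\theta_{i(n)}u=\sum_a\frac{\pd x_i}{\pd z_a}\pd_{\chi_{a,n}}u,\qquad
\tau_{v(n+1)}u=-(n+1)\sum_av_a\pd_{\psi_{a,n}}u,\\
\xi_{v(n)}u=\sum_av_a\pd_{z_{a,n}}u .
\end{gather*}
It follows that $u$ involves only the $z_{a,0}$ and $\chi_{a,0}$.
\end{proof}

The proof of the following proposition is the usual argument with invariant bilinear forms, cf.\ \cite{Li94}.

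\begin{Pro}\label{Pro:bound}
Let $W\subset F_G$ be a homogeneous subalgebra that contains $Q,K$ and satisfies {\rm (W1)} and {\rm (W2)}. If $u\in W$ is nonzero and homogeneous with $w_+(u)\le0$, then $w_+(u)=0$ and $f(u)=0$.
\end{Pro}

\begin{proof}
Let $\epsilon:W\to\C$ be the coefficient of the vacuum. Take $\xi\in W$ of degree $(1,1;0)$. Then $K_{(1)}\xi=0$ by (W2), and $Q_{(1)}\xi=0$ because $F_G$ is zero in degree $(0,1;1)$. Hence $\epsilon L_1=0$ by \eqref{eq:N=2}.

The operator $L_1$ has degree $(-1,-1;0)$, so it is locally nilpotent. It therefore suffices to treat the case $L_1u=0$. The vectors $a_{(n)}u$ span the ideal generated by $u$ \cite[Proposition 4.5.6]{LL}. By (W1) there is a homogeneous $a$ with $\epsilon(Y(a,t)u)\ne0$, and we choose one with $w_-(a)$ minimal. Then $\epsilon(Y(a,t)u)$ is a multiple of $t^{-k}$, where
\[
k=w_+(a)+w_+(u)=w_-(a)+w_-(u).
\]
By minimality $\epsilon(Y(L_1a,t)u)=0$, whence
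\[
0=\epsilon\big([L_1,Y(a,t)]u\big)=\big(t^2\pd_t+(w_+(a)+w_-(a))t\big)\epsilon(Y(a,t)u).
\]
Thus $w_+(a)+w_-(a)=k$, that is, $w_-(a)=w_+(u)$. This forces $w_+(u)=w_-(a)=0$, and then $f(u)=-f(a)=0$ by (W2).
\end{proof}

An {\em antichiral lift} of a homogeneous invariant $\phi(p)\in\C[V^*]^G$ is a vector $u$ of degree $(0,\deg\phi;0)$ with $\PP(u)=\phi$.

\begin{Pro}\label{Pro:weight-one}
Let $W$ be a BMR algebra. For a suitable choice of basic invariants, $W$ contains an antichiral lift of each homogeneous $\phi\in\C[V^*]^G$, and it contains $\tau_v$ and some $\xi_v$ for each $G$-invariant polynomial vector field $v$.
\end{Pro}

\begin{proof}
Take as basic invariants the images of the $x_i$ under the isomorphism (W3). A function on $T^*V^\circ$ that is homogeneous of degree $n$ in $p$ is determined by its $n$-fold Poisson brackets with $\C[V]^G$. Hence the isomorphism (W3) is the pullback to $T^*V^\circ$. This gives the antichiral lifts. It also gives, for each $v$, a vector of $W$ with $w_-=1$ and $f=0$ of the form
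\[
\xi=\xi_v+\sum_{a,b}M_{ab}\psi_a\chi_b,\qquad M_{ab}\in\C[V^\circ].
\]
By \eqref{eq:K0}, $W$ contains $\tau=-K_{(0)}\xi=\tau_v+\sum M_{ab}z_{a,1}\chi_b$. It remains to show that $M=0$.

Let $\xi'\in W$ be a second such vector, with data $v',M'$. Then
\[
\xi'_{(1)}\tau=\sum_{a,b}(M_{ab}v'_a-M'_{ab}v_a)\chi_b,
\]
and this vanishes by (W2). Let $v'$ run over a fixed set of $r$ invariant vector fields that are independent over $\C(V)$. We find rational functions $\Gamma^b_{ac}$, independent of $\xi$, such that
\begin{equation}\label{eq:Gamma}
M_{ab}=\sum_c\Gamma_{ac}^bv_c .
\end{equation}

Let $u\in W$ be an antichiral lift of $\phi$, where $n=\deg\phi>0$. Work modulo the variables with positive second index, that is, in Zhu's Poisson algebra of $F(V^\circ)$. There
\[
u=\phi(p)+\sum_{a,b}T_{ab}(z,p)\psi_a\chi_b+(\text{terms of degree}\ge2\text{ in }\psi),
\]
with $T_{ab}$ of degree $n-1$ in $p$. For $g\in\C[V]^G$, the mode $g_{(0)}$ acts there as $-\sum_a(\pd g/\pd z_a)\pd_{p_a}$. Applying \eqref{eq:Gamma} to $g_{(0)}^{n-1}u$ gives
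\[
T_{ab}=\sum_c\Gamma^b_{ac}\,\pd\phi/\pd p_c
\]
at $p=(\pd g/\pd z_a)_a$. At each point of $V^\circ$ these covectors exhaust $V^*$, so the equality holds identically.

Now $du$ has $w_+=0$ and $f=1$, so it vanishes by Proposition \ref{Pro:bound}. Its part linear in $\psi$ gives $\sum_bT_{ab}p_b=0$. Thus, for each $a$ and generic $z$, the linear vector field $\sum_{b,c}\Gamma^b_{ac}p_b\,\pd/\pd p_c$ kills $\C[V^*]^G$. Since $G$ is finite, this vector field is zero. Hence $\Gamma=0$.
\end{proof}

\section{Associated graded algebras along a mirror}

Define the {\em depth} on $A(U)$ by giving $\C[U]$ depth $0$, and giving $z_{a,n}$, $p_{a,n}$, $\psi_{a,n}$, $\chi_{a,n}$ the depths $n$, $n$, $n+\frac12$, $n-\frac12$. The {\em symbol} of a vector is its component of lowest depth. If $u,u'$ have depths $D,D'$, then the terms of $u_{(n)}u'$ with $k$ Wick contractions have depth $D+D'-n-1+k$. So the depth defines a variant of the filtration of \cite{Li05}, and the $(-1)$-product induces the ordinary product of symbols. The operator $d$ raises the depth by $\frac12$.

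Let $u^\flat$ be the result of setting $\psi_{a,n}=0$ for $n\ge0$ and $p_{a,n}=0$ for $n\ge1$ in $u$. If $f(u)=0$, put
\[
\lin u=\sum_{a}\sum_{n\ge1}p_{a,n}\,(\pd_{p_{a,n}}u)^\flat .
\]
We shall use two observations about vectors of $A(U)$.
\begin{itemize}
\item[(A)] If $f(Y)=-1$, then $\lin dY$ is obtained from $Y^\flat$ by replacing each $\chi_{a,n}$ by $p_{a,n}$.
\item[(B)] If $f(u)=0$ and $du=0$, then $u^\flat\in\C[V^*]$, and the component of $u$ of depth one is $d(\sum_b a_b\chi_{b,1})$, where $a_b(z,p)$ is its coefficient of $p_{b,1}$.
\end{itemize}
Statement (A) is clear. For (B), the coefficient of $\psi_{a,n}$ in $du$ shows that $\pd_{z_{a,n}}u^\flat=0$. So the depth one component differs from $d(\sum a_b\chi_{b,1})$ by a closed vector of the form $\sum M_{ab}\psi_a\chi_{b,1}$. Its differential contains $-\sum M_{ab}\psi_ap_{b,1}$, so $M=0$.

\smallskip

We begin with the cyclic group $G=\Z_e$, $e\geq2$. Put $c=e-1$ and $\W_e=\W_G$. Here we drop the index $a$, so $z_n,p_n,\psi_n,\chi_n$ are the variables with second index $n$. We have $x=z^e$ and $K=z\chi_1$. The algebra $F_G$ contains
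\begin{gather*}
\eta=ey=z^{-c}p-c\,z^{-e}\psi\chi,\qquad \ell=d(z\chi)=zp+\psi\chi,\\
h=\ell-\theta_{(-1)}\iota=zp-c\,z_1/z .
\end{gather*}
An antichiral generator for $\Z_e$ is given in \cite{BMR}. We use the formula
\[
\bar x=E^{c}\eta,\qquad\text{where } E=\ell_{(-1)}-\pd .
\]

\begin{Pro}\label{Pro:rank-one}
We have the following.
\begin{enumerate}
\item $\bar x$ lies in $\W_e$, it is an antichiral lift of $p^e$, and $d\bar x=0$.
\item $\W_e$ is simple, and $w_+\ge0$ on $\W_e$.
\item The symbol of a vector of $\W_e$ has no pole at $z=0$.
\end{enumerate}
\end{Pro}

\begin{proof}
(1) The vector $\bar x\in F_G$ has degree $(0,e;0)$, and $\PP(\bar x)=p^e$. It is closed because $\ell$ and $\eta$ are. We have $[E,\psi_{(n)}]=(n+1)\psi_{(n-1)}$. So $E$ commutes with multiplication by $\psi$, and the screening operator $S=\psi_{(0)}$ satisfies
\[
S\bar x=E^{c-1}(ES\eta-c\,\psi\eta).
\]
Here $S\eta=c\,\psi z^{-e}$, and $E(\psi z^{-e})=\psi\,\ell z^{-e}=\psi\eta$. Hence $S\bar x=0$.

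(2) For a homogeneous vector $a$ with $w_-(a)=n$, put $o(a)=a_{(n-1)}$. We have $\ell_{(0)}z^s=sz^s$, and the modes that lower $w_-$ kill $z^s$. Hence $o(Ea)z^s=(s+n)\,o(a)z^s$. Since $o(\eta)z^s=sz^{s-e}$, we get
\begin{equation}\label{eq:b-function}
o(\bar x)z^s=s(s+1)\cdots(s+c)\,z^{s-e}.
\end{equation}
The algebra $\W_e$ contains $x,\theta,h,K$. It also contains $Q$, because $SQ=(Sy)_{(-1)}\theta$ is a multiple of $\psi^2=0$. Thus any nonzero ideal is graded by $w_\pm$. Apply Proposition \ref{Pro:cocyclic}, with $v=z\,\pd/\pd z$, $\xi_v=h$ and $\tau_v=K$, to a vector of the ideal with minimal $w_-$. The subspace of $\W_e$ with $w_-=0$ is $\C[x]$, so the ideal contains a power of $x$. By \eqref{eq:b-function} it contains the vacuum. So $\W_e$ is simple, and Proposition \ref{Pro:bound} gives $w_+\ge0$.

(3) On symbols, $\bar x_{(0)}$ acts as a derivation $ep^{c}\pd_z+\sum_{n\ge1}g_n\pd_{z_n}$, where the $g_n$ are polynomials in the $p_j$. This derivation raises the order of any pole at $z=0$ by exactly one. If the symbol of $u$ had a pole, we would have $\bar x_{(0)}^ju\ne0$ for all $j$. This contradicts (2), because $\bar x_{(0)}$ lowers $w_+$ by one.
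\end{proof}

For $n\in e\Z_{\geq0}$, let $\bar x_n=\bar x_{(-1)}^{n/e}\mathbf 1$. It is a closed antichiral lift of $p^n$.

\begin{Pro}\label{Pro:explicit}
We have the following.
\begin{enumerate}
\item The depth one component of $\bar x_n$ is $-cn\,d(p^{n-2}\chi_1/z)$. The depth two component of $\lin\bar x_n$ is
\[
cn\,p^{n-3}\Big((n-1-c)\frac{z_1p_1}{z^3}-(n-2c)\frac{p_2}{z^2}\Big).
\]
\item Each invariant monomial $\mu=z^ip^j$ or $\mu=z^ip^j\chi_1$ $(i,j\ge0)$ is the symbol of a homogeneous vector $\hat\mu\in\W_e$ with the following property. If $\mu'$ is the component of $\hat\mu$ whose depth exceeds that of $\mu$ by one, then the polar part of $(\mu')^\flat$ is
\[
\begin{cases}
-c\,p^{j-1}z_1/z&\text{if }\mu=zp^j,\\
-c\,p^{j-1}(2\chi_2/z-z_1\chi_1/z^2)&\text{if }\mu=p^j\chi_1,\\
0&\text{otherwise.}
\end{cases}
\]
\item If $u\in\W_e$ has degree $(3,3;0)$ and $du=0$, then
\[
\lin u=\lambda_1z^2p\,p_1+\lambda_2z_1p_1+\lambda_3zp_2
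\quad\text{with}\quad \lambda_2-\tfrac12\lambda_3+(c-1)\lambda_1=0 .
\]
\end{enumerate}
\end{Pro}

\begin{proof}
(1) By (B) and homogeneity, the part of $\bar x_n$ free of odd variables is, up to depth two,
\[
p^n+\kappa_1\frac{p^{n-2}p_1}{z}+\kappa_2\frac{p^{n-3}z_1p_1}{z^3}
+\kappa_3\frac{p^{n-3}p_2}{z^2}+\kappa_4\frac{p^{n-4}p_1^2}{z^2}.
\]
The modes $h_{(1)},h_{(2)}$ involve no odd variables. They kill $\bar x_n$ because they lower $w_+$. From $h(t)={:}z(t)p(t){:}-c\,\pd_t\log z(t)$ we get
\begin{align*}
h_{(1)}&=\sum_{k\geq0}(z_k\pd_{z_{k+1}}-p_k\pd_{p_{k+1}})-\pd_z\pd_p
+c\Big(-\frac{\pd_p}{z}+\frac{z_1\pd_{p_1}}{z^2}+\frac{z_1\pd_p^2}{z^3}+\cdots\Big),\\
h_{(2)}&=\sum_{k\geq0}(z_k\pd_{z_{k+2}}-p_k\pd_{p_{k+2}})-\pd_z\pd_{p_1}-\pd_{z_1}\pd_p
-c\Big(\frac{2\pd_{p_1}}{z}+\frac{\pd_p^2}{z^2}+\cdots\Big).
\end{align*}
The omitted terms have coefficients in the ideals $(z_1^2,z_2,z_3,\dots)$ and $(z_1,z_2,\dots)$ respectively. The coefficients of $p^{n-1}/z$ and $p^{n-2}z_1/z^3$ in $h_{(1)}\bar x_n$, and that of $p^{n-2}/z^2$ in $h_{(2)}\bar x_n$, give
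\[
\kappa_1=-cn,\qquad \kappa_2=c\kappa_1+cn(n-1),\qquad \kappa_3=(1-2c)\kappa_1-cn(n-1).
\]
Together with (B) this proves (1).

(2) Every $\mu$ not of the form $p^j\chi_1$ is a product of symbols of $x,h,\bar x,K$, so it has a lift. By homogeneity, $(\mu')^\flat$ is a multiple of $z^{i-2}p^{j-1}z_1$ if $\mu=z^ip^j$. If $\mu=z^ip^j\chi_1$, it is a combination of $z^{i-1}p^{j-1}\chi_2$ and $z^{i-2}p^{j-1}z_1\chi_1$. So there is no pole for $i\ge2$. The remaining monomials are $p^n$, $zp^{n+1}$, $zp^n\chi_1$ and $p^{n-1}\chi_1$, with $n$ divisible by $e$. For these we take
\[
\bar x_n,\qquad h_{(-1)}\bar x_n,\qquad K_{(-1)}\bar x_n,\qquad -\tfrac1nK_{(0)}\bar x_n .
\]
By (1), $\bar x_n=p^n-cn\,p^{n-2}(p_1/z-\psi\chi_1/z^2)$ up to depth one. The corresponding values of $(\mu')^\flat$ are therefore
\[
0,\qquad -c\,p^nz_1/z,\qquad -2n\,p^{n-1}\chi_2,\qquad -c\,p^{n-2}(2\chi_2/z-z_1\chi_1/z^2),
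\]
the last by \eqref{eq:K0}.

(3) By \eqref{eq:N=2}, $u=dY$ with $Y=-\frac13K_{(1)}u\in\W_e$ of degree $(3,2;-1)$. In this degree $A(V^\circ)$ has the basis $z^2p\chi_1$, $z_1\chi_1$, $z\chi_2$. The algebra $\W_e$ contains
\begin{equation}\label{eq:two-vectors}
\pd K=z_1\chi_1+2z\chi_2,\qquad h_{(-1)}K=z^2p\chi_1+(1-c)z_1\chi_1 .
\end{equation}
It does not contain $z_1\chi_1$. Indeed, on vectors involving only $z,z_1,\chi,\chi_1$, the mode $\eta_{(1)}$ acts as $z^{-c}\pd_{z_1}+c\,z^{-e}\chi\,\pd_{\chi_1}$. Hence $\eta_{(1)}^2(z_1\chi_1)=2c\,z^{-c-e}\chi=2ce\,x^{-1}\iota$, which is not in $F_G$. So $Y$ is a combination of the two vectors \eqref{eq:two-vectors}, and the assertion follows from (A).
\end{proof}

\smallskip

We return to an arbitrary $G$. Let $G'$ be a parabolic subgroup, and write $V=V'\oplus V''$ as a $G'$-module, with $V''=V^{G'}$. Let $U''\subset V''$ be the set of points whose stabilizer is $G'$. A function on $V^\circ$ is the quotient of a function regular along $U''$ by a product of linear forms on $V'$. Expanding along $U''$, we can write any $u\in F(V^\circ)$ as a formal series
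\[
u=\sum_{j\ge j_0}u[j],\qquad u[j]\in F(V'^{\circ})\otimes F(U''),
\]
where $j$ is the value of $w_+-w_-$ on the first factor. By Wick's formula, this expansion is compatible with all the products and with $d$.

\begin{Pro}\label{Pro:restriction}
We have the following.
\begin{enumerate}
\item If $u\in\W_G$, then $u[j]\in\W_{G'}\otimes A(U'')$ for all $j$.
\item If every homogeneous $G$-invariant has an antichiral lift in $\W_G$, then every homogeneous $G'$-invariant has one in $\W_{G'}$.
\item The symbol of a vector of $\W_G$ has no poles on $V$. Every antichiral lift in $\W_G$ is killed by $d$.
\end{enumerate}
\end{Pro}

\begin{proof}
(1) The vectors $u$ with all $u[j]$ in $F_{G'}\otimes F(U'')$ form a $d$-stable subalgebra, which contains the $x_i$. The map $V'/G'\times V''\to V/G$ is \'etale along $U''$, so $\pd/\pd x_i$ is a regular vector field there. Hence the subalgebra contains the $\iota_i$, and thus all of $F_G$. Finally, the expansion does not introduce the variables $\chi_{a,0}$.

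(2) Let $u$ lift $\phi=\sum_\mu\phi_\mu(p')\mu(p'')$, where $\mu$ runs over monomials. Take the coefficient of $\mu$ in $u[-\deg\phi_\mu]$, and evaluate it at a point of $U''$. By (1), the result is an antichiral lift of $\phi_\mu$ in $\W_{G'}$. The map $V^*/G'\to V^*/G$ is \'etale at a generic point of $V''^*$. So, as $\phi$ varies, the differentials of the $\phi_\mu$ span the cotangent space of $V'^*/G'$ at the origin. Hence the $\phi_\mu$ generate $\C[V'^*]^{G'}$. A $(-1)$-product of antichiral lifts is a lift of the product, and (2) follows.

(3) The first assertion follows from Proposition \ref{Pro:rank-one}(3), by applying (1) to the fixer of each mirror. Suppose that $u$ is an antichiral lift with $du\ne0$. Then the symbol of $du$ is a polynomial with $w_+=0$ and $f=1$. This is impossible, since all the variables have $w_+\ge0$ and the $\psi_{a,n}$ have $w_+>0$.
\end{proof}

Let $u\in\W_G$ be an antichiral lift of $\phi$. Write $\mathbf z_n=(z_{a,n})_a$ and $\mathbf p_n=(p_{a,n})_a$. Up to depth two,
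\[
\lin u=\langle\mathbf p_1,a\rangle+\langle\mathbf p_2,b\rangle+\langle\mathbf p_1,B\mathbf z_1\rangle .
\]
Here $a,b,B$ are regular functions on $V^\circ\times V^*$ with values in $V$, $V$, $\operatorname{End}V$. They are homogeneous on $V^\circ$ of degrees $-1$, $-2$, $-3$.

For a mirror $H$, put $c=c_H$. Choose an equation $\alpha$ of $H$ and a normal vector $\alpha\che$ with $\alpha(\alpha\che)=1$. Use coordinates adapted to $V=\C\alpha\che\oplus H$, with normal variables $z=\alpha$ and $p=\langle\,\cdot\,,\alpha\che\rangle$. Let $\phi_p,\phi_{pp}$ be the normal derivatives of $\phi$, and let $[z^ip^j]$ denote a Laurent coefficient in the normal variables. Let $\operatorname{pr}:V\to H$ be the projection. Set
\[
a_H=-c\,\frac{\phi_p}{p}\,\frac{\alpha\che}{z},\qquad a^H=a-a_H .
\]
Note that $\phi_p/p$ is a polynomial.

\begin{Pro}\label{Pro:poles}
We have $a=\sum_Ha_H$. For each $H$, put
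\[
\gamma=\alpha(a^H)|_{z=0},\qquad \delta=\operatorname{pr}(\pd_za^H)|_{z=0}.
\]
Then, modulo functions regular along $H$,
\begin{align}
b&\equiv-\frac cp\Big(\frac{\phi_{pp}+(1-2c)\phi_p/p}{z^2}+\frac{2\gamma}{z}\Big)\alpha\che,\label{eq:pole-b}\\
B&\equiv\frac cp\Big(\frac{\phi_{pp}-c\,\phi_p/p}{z^3}+\frac{\gamma}{z^2}\Big)\alpha\che\otimes\alpha-\frac{c}{pz}\,\delta\otimes\alpha.\label{eq:pole-B}
\end{align}
Moreover,
\begin{equation}\label{eq:test}
[z^0p^0]\,\alpha(B\alpha\che)-\tfrac12[z^1p^0]\,\alpha(b)+(c-1)[z^2p^1]\,\alpha(a)=0 .
\end{equation}
\end{Pro}

\begin{proof}
Let $e=c+1$. Call a formal series along $H$ {\em admissible} if its terms lie in $\W_e\otimes A(U'')$. The expansion of $u$ is admissible by Proposition \ref{Pro:restriction}. By Proposition \ref{Pro:rank-one}(3), the component of lowest depth of an admissible series has no pole at $z=0$.

Write $\phi=\sum_np^n\phi_n$, with $n$ divisible by $e$ and $\phi_n\in\C[H^*]$. Put $u'=\sum_n\bar x_n\otimes\phi_n$. Then $u-u'$ is admissible and has no component of depth zero. By (B) and Proposition \ref{Pro:explicit}(1), its component of depth one is $dY_0$, where $Y_0=\sum_b(a^H)_b\chi_{b,1}$. Hence $a^H$ is regular along $H$. It follows that $a-\sum_Ha_H$ is regular on $V$. Being of degree $-1$, it is zero.

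Expand $Y_0$ in the normal variables. It is invariant under $\Z_e$, so it is a series in the monomials $\mu$ of Proposition \ref{Pro:explicit}(2), with coefficients in $A(U'')$. Replace each $\mu$ by $\hat\mu$ to obtain an admissible series $Y$. Then $u-u'-dY$ is admissible of depth at least two, so its component of depth two has no pole. Therefore $b$ and $B$ have the same polar parts as the corresponding coefficients of $\lin u'+\lin dY$.

By Proposition \ref{Pro:explicit}(1), $\lin u'$ contributes the terms of \eqref{eq:pole-b} and \eqref{eq:pole-B} in which $\phi$ appears explicitly. By (A) and Proposition \ref{Pro:explicit}(2), two kinds of monomials contribute to the polar part of $\lin dY$. The monomials $p^j\chi_1$ make up the term $\gamma\chi_1$ of $Y_0$, and they give the terms with $\gamma$. The monomials $zp^j$, multiplied by a tangential variable $\chi_{b,1}$, give the term with $\delta$.

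Finally, take the coefficient in $u[0]$ of a monomial of degree $\deg\phi-3$ in the tangential variables $p_{b,0}$, and evaluate it at a point of $U''$. This is a vector of $\W_e$ of degree $(3,3;0)$. It is closed, because $du=0$ and the tangential part of $d$ always produces a tangential variable $\psi_{b,n}$, or $p_{b,n}$ with $n\ge1$. Proposition \ref{Pro:explicit}(3) now gives \eqref{eq:test}.
\end{proof}

\section{Proof of Theorems \ref{Th:screening}, \ref{Th:identity} and \ref{Th:main}}

The functions $a,b,B$ have negative degree, so they are determined by their poles. Thus \eqref{eq:test} is a condition on the mirrors. We evaluate it in rank two.

\begin{Pro}\label{Pro:obstruction}
Let $G$ have rank two, and let $H$ be a mirror. Let $\phi\in\C[V^*]^G$ be homogeneous of positive degree, and nonzero on the line $H^*\subset V^*$ fixed by the reflections in $H$. If $\phi$ has an antichiral lift in $\W_G$, then $\Phi_H=0$.
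\end{Pro}

\begin{proof}
Choose orthonormal coordinates $(s,q)$ on $V$ with $H=\{q=0\}$, and let $(\sigma,\pi)$ be the dual coordinates. Put $c=c_H$. For the other mirrors $H_j$, put $c_j=c_{H_j}$ and take
\[
\alpha_j=s-\zeta_jq,\qquad \alpha_j\che=\frac{\pd_s-\bar\zeta_j\pd_q}{m_j},\qquad
n_j=|\zeta_j|^2,\qquad m_j=1+n_j .
\]
If $\vartheta$ is the angle between $H$ and $H_j$, then $n_j=\cot^2\vartheta$ and $n_j/m_j=\cos^2\vartheta$.

We evaluate \eqref{eq:test} for $H$ at $s=\sigma=1$, and call its three Laurent coefficients $\lambda_2,\lambda_3,\lambda_1$, in this order. Since $\phi(1,0)\neq0$, we may normalize $\phi$ by $\phi_\sigma(1,0)=1$. As $\phi$ is a polynomial in $\sigma$ and $\pi^{c+1}$, we have $\phi_\pi=\phi_{\sigma\pi}=(c-1)\phi_{\pi\pi}=0$ at $\pi=0$. From
\[
a_{H_j}=-c_j\,\frac{\phi_\sigma-\zeta_j\phi_\pi}{\sigma-\bar\zeta_j\pi}\cdot
\frac{\pd_s-\bar\zeta_j\pd_q}{s-\zeta_jq}
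\]
we obtain
\begin{equation}\label{eq:lambda1}
(c-1)\lambda_1=(c-1)\sum_jc_jn_j^2 .
\end{equation}

From now on $(\sigma,\pi)=(1,0)$. On the line $s=1$, let $\tilde b(q)$ and $\tilde B(q)$ be the $\pd_q$-components of $b$ and $B\pd_q$. Then $\lambda_3$ is the coefficient of $q^1$ in $\tilde b$, and $\lambda_2$ is that of $q^0$ in $\tilde B$. Along $s=0$, the function $b$ has at most a double pole and $B\pd_q$ is regular, by \eqref{eq:pole-b} and \eqref{eq:pole-B}. By homogeneity, $\tilde b$ is bounded and $\tilde B$ tends to zero as $q\to\infty$. Hence $\lambda_2$ and $\lambda_3$ can be computed from the principal parts at the points $q=1/\zeta_j$, $\zeta_j\ne0$.

Fix such a $j$. Let $\gamma_j$ and $\delta_j$ be the values, at the point $(1,1/\zeta_j)\in H_j$, of $\gamma$ and of the $\pd_q$-component of $\delta$ for the mirror $H_j$. The projection of $(1,q)$ to $H_j$ is $(1-\alpha_j/m_j)\cdot(1,1/\zeta_j)$. Since $\gamma$ has degree $-1$, it equals $\gamma_j(1+\alpha_j/m_j+\cdots)$ on our line. For $H_j$ we also have $p=1/m_j$ and $\phi_p=1$. Write $\rho_j$ for the value of $\phi_{pp}$. The principal parts of $\tilde b$ and $\tilde B$ at $\alpha_j=1-\zeta_jq=0$ are then
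\begin{gather*}
c_j\bar\zeta_j\Big(\frac{\rho_j+(1-2c_j)m_j}{\alpha_j^2}+\frac{2\gamma_j}{\alpha_j}\Big),\\
c_jn_j\Big(\frac{\rho_j-c_jm_j}{\alpha_j^3}+\frac{\gamma_j}{\alpha_j^2}+\frac{\gamma_j}{m_j\alpha_j}\Big)
+\frac{c_j\zeta_jm_j\delta_j}{\alpha_j}.
\end{gather*}
When we expand these at $q=0$, the $\rho_j$ cancel in the combination
\begin{equation}\label{eq:lambda23}
\lambda_2-\tfrac12\lambda_3=\sum_{\zeta_j\ne0}c_j\big((c_j-1)n_jm_j+R_j\big),
\qquad R_j=\frac{n_j\gamma_j}{m_j}+\zeta_jm_j\delta_j .
\end{equation}

The number $R_j$ depends linearly on $a^{H_j}=a_H+\sum_{l\ne j}a_{H_l}$. If $\omega_s\pd_s+\omega_q\pd_q$ is the derivative of $a^{H_j}$ along $\alpha_j\che$ at $(1,1/\zeta_j)$, then $\zeta_jm_j\delta_j=n_j\omega_s+\zeta_j\omega_q$. The summand $a_H=-c\,\phi_{\pi\pi}\,q^{-1}\pd_q$ contributes $\pm c\,\phi_{\pi\pi}\zeta_j^2n_j/m_j$ to the two terms of $R_j$, with opposite signs. With $\nu=\zeta_l/\zeta_j$, the summand $a_{H_l}$ contributes
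\[
\frac{c_ln_j}{m_j}\Big(-\frac{1+n_j\bar\nu}{1-\nu}+\frac{(1-\bar\nu)(1+n_j\nu)}{(1-\nu)^2}\Big)
=c_ln_j\frac{\nu-\bar\nu}{(1-\nu)^2}.
\]
In terms of $\zeta_j$ and $\zeta_l$ this gives
\begin{equation}\label{eq:R}
R_j=\sum_{l\ne j}c_l\Big(\frac{(n_j-n_l)\zeta_j\zeta_l}{(\zeta_j-\zeta_l)^2}
-\zeta_j\bar\zeta_l-\frac{2n_l\zeta_j}{\zeta_j-\zeta_l}\Big).
\end{equation}
The right side vanishes for $\zeta_j=0$, so we may sum over all $j$ in \eqref{eq:lambda23}.

We now sum the three terms of \eqref{eq:R} against $c_j$. The first is antisymmetric in $j,l$, so it contributes zero. The reflections in $H$ multiply all the $\zeta_j$ by a nontrivial root of unity, so $\sum c_j\zeta_j=0$. Hence the second term contributes $\sum_jc_j^2n_j$.

For the third term, fix $l$ with $\zeta_l\ne0$. To a mirror $\ker\alpha\ne H_l$ attach the number
\[
\frac{m_l\,\alpha(\alpha_l\che)}{\alpha(1,1/\zeta_l)}.
\]
A reflection in $H_l$ permutes these mirrors and multiplies these numbers by a nontrivial root of unity. So their sum, weighted by the $c_{H'}$, is zero. The number equals $-n_l$ for $H$, and $1-m_l\zeta_j/(\zeta_j-\zeta_l)$ for $H_j$. Therefore
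\[
\sum_{j\ne l}\frac{c_j\zeta_j}{\zeta_j-\zeta_l}=\frac{N-c_l}{m_l}-c .
\]
We conclude that
\[
\sum_jc_jR_j=\sum_jc_j\Big((c_j+2c)n_j-2(N-c_j)\frac{n_j}{m_j}\Big).
\]
Together with \eqref{eq:lambda1} and \eqref{eq:lambda23}, this shows that the left side of \eqref{eq:test} equals $\Phi_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:screening}]
Choose the basic invariants as in Proposition \ref{Pro:weight-one}. Suppose that $W\not\subset\W_G$, and take a homogeneous $u\in W\setminus\W_G$ with $w_-(u)$ minimal. The vectors $x_i,\theta_i,\xi_v,\tau_v$ lie in $W\cap\W_G$, so their modes preserve $W$ and supercommute with the $S_a$. By minimality, those modes that lower $w_-$ kill each $S_au$. Since $S_a$ preserves $w_-$, Proposition \ref{Pro:cocyclic} gives $w_-(u)=0$. Then $u\in\C[x_1,\dots,x_r]\subset\W_G$ by (W2), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:identity}]
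By Proposition \ref{Pro:weight-one} and Theorem \ref{Th:screening}, every homogeneous $G$-invariant has an antichiral lift in $\W_G$. By Proposition \ref{Pro:restriction}(2), the same holds for $G'$. The invariants of positive degree of a finite group have no common zero except the origin. So Proposition \ref{Pro:obstruction} applies to every mirror of $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
The group $G(m,k,n)$ has $G(m,k,2)$ as a parabolic subgroup, and $G_{31}$ has the parabolic subgroup $G(4,2,2)$ \cite[Appendix C]{OT}. So it suffices to find a mirror with $\Phi_H\ne0$ for each listed group of rank two.

Let $G=G(m,k,2)$, and put $e=m/k\ge2$. The mirrors are the two coordinate axes, with $c_H=e-1$, and $m$ further lines with $c_{H'}=1$, each at angle $\pi/4$ to both axes. Thus $N=2(e-1)+m$. For a coordinate axis $H$ we get
\[
\Phi_H=m\big((e-2)+(2e-1)-(N-1)\big)=m(e-m),
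\]
which is nonzero for $k>1$.

For the exceptional groups we view the mirrors as points of the sphere $\mathbb P(V)$, on which two mirrors at angle $\vartheta$ lie at distance $2\vartheta$. Let $O_6,O_8,O_{12}$ be the sets of vertices, face centers and edge midpoints of the octahedron, and let $I_{12},I_{20},I_{30}$ be those of the icosahedron. For each group in question, the mirrors form a union of such sets, and $c_{H'}$ takes a constant value $c_X$ on each set $X$ \cite[Chapter 6]{LT}.

Let $\Sigma_1(X)$ and $\Sigma_2(X)$ be the sums of $\cot^2\vartheta$ and $\cot^4\vartheta$ over $X\setminus\{H\}$. The antipode of $H$ contributes zero. Any other antipodal pair, with $\cos^22\vartheta=\kappa$, contributes $g=2(1+\kappa)/(1-\kappa)$ to $\Sigma_1$ and $g^2-2$ to $\Sigma_2$. This gives the following table, in which the number of pairs for each value of $\kappa$ is shown in brackets.
\[
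\begin{array}{cc|l|cc}
H\in&X&\kappa&\Sigma_1&\Sigma_2\\ \hline
O_6&O_6&0\,[2]&4&4\\
O_6&O_8&1/3\,[4]&16&56\\
O_6&O_{12}&1/2\,[4],\ 0\,[2]&28&140\\
O_8&O_8&1/9\,[3]&15/2&51/4\\
O_{12}&O_{12}&1/4\,[4],\ 0\,[1]&46/3&346/9\\
I_{12}&I_{12}&1/5\,[5]&15&35\\
I_{12}&I_{20}&(5\pm2\sqrt5)/15\,[5]&55&395\\
I_{12}&I_{30}&(5\pm\sqrt5)/10\,[5],\ 0\,[5]&90&830\\
I_{20}&I_{20}&5/9\,[3],\ 1/9\,[6]&36&333/2\\
I_{20}&I_{30}&(3\pm\sqrt5)/6\,[3],\ 1/3\,[6],\ 0\,[3]&126&2694\\
I_{30}&I_{30}&(3\pm\sqrt5)/8\,[4],\ 1/4\,[4],\ 0\,[2]&196/3&18668/45
\end{array}
\]
The sum of $\cos^2\vartheta$ over an antipodal pair is $1$. Hence, with $c=c_H$ and $N=\sum_Xc_X|X|$,
\[
\Phi_H=\sum_Xc_X\big((c+c_X-2)\Sigma_2(X)+(2c+2c_X-1)\Sigma_1(X)+c_X|X|\big)-N^2+2c(N-c).
\]
In the next table each set $X$ is followed by $c_X$, and $H$ belongs to the first set listed.
\[
\begin{array}{c|l|r||c|l|r}
G&\text{mirrors}&\Phi_H&G&\text{mirrors}&\Phi_H\\ \hline
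G_5&O_8(2)&-12&G_{16}&I_{12}(4)&-20\\
G_7&O_6(1),O_8(2)&-120&G_{17}&I_{12}(4),I_{30}(1)&-230\\
G_9&O_6(3),O_{12}(1)&-16&G_{18}&I_{12}(4),I_{20}(2)&-690\\
G_{10}&O_6(3),O_8(2)&-80&G_{19}&I_{12}(4),I_{20}(2),I_{30}(1)&-3300\\
G_{11}&O_6(3),O_8(2),O_{12}(1)&-480&G_{20}&I_{20}(2)&-198\\
G_{12}&O_{12}(1)&-64&G_{21}&I_{20}(2),I_{30}(1)&-24\\
G_{13}&O_6(1),O_{12}(1)&-176&G_{22}&I_{30}(1)&-616\\
G_{15}&O_6(1),O_8(2),O_{12}(1)&-672&&&
\end{array}
\]
None of these values is zero, so the assertion follows from Theorem \ref{Th:identity}.
\end{proof}

\end{document}
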